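# One-Sided Q-Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose $R$ is a topological ring whose left invertible elements form an open set. The question whether the invertible elements must then form an open set goes back to Kaplansky (1947). We show that the answer is negative, even for complete locally convex algebras over $\mathbb C$, and also for metrizable ones. By a theorem of Żelazko, such an algebra cannot be both complete and metrizable.

Over a valued field, we prove that there is a counterexample defined by a quasi-valuation iff no element of the value group has cofinal multiples. We also obtain a complete counterexample in which all maximal left ideals are closed and some maximal right ideal is dense.

Finally, we show that openness of the group of units does not pass to $2\times2$ matrices. In fact, a countable division ring is finite dimensional over its center iff each of its ring topologies can be weakened to one with continuous inversion.

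## §0 Introduction

Recall that a topological ring is a ring with a topology for which subtraction and multiplication are jointly continuous. All rings here are associative with $1\ne0$, and all ring topologies are Hausdorff. Consider the following conditions on a topological ring $R$:

$(Q_l)$ the left invertible elements form an open set;

$(Q_r)$ the right invertible elements form an open set;

$(Q)$ the invertible elements form an open set.

Accordingly, $R$ is called a $Q_l$-ring, a $Q_r$-ring, or a $Q$-ring. These notions come from Kaplansky (cf. [Ka]), who formulated them in terms of quasi-regular elements. They isolate the property of Banach algebras that makes maximal one-sided ideals and the Jacobson radical closed.

Condition $(Q)$ is equivalent to $(Q_l)$ and $(Q_r)$ together. The problem, which dates from [Ka], is whether one of them suffices. For normed and locally multiplicatively convex algebras it does, by an elementary estimate. The strongest positive result known to us is due to Żelazko. He proved that a real or complex complete metrizable algebra is a $Q$-ring if all its maximal one-sided ideals are closed (cf. [Ze1]), and later that the maximal left ideals are enough (cf. [Ze2]). In particular, $(Q_l)$ implies $(Q)$ for these algebras. See [Yo] and [AZ] for related one-sided conditions. To our knowledge the general problem has remained open, both for rings and for complex algebras.

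In this paper we construct $Q_l$-rings that are not $Q$-rings; their opposite rings are $Q_r$-rings that are not $Q$-rings. They are algebras of operators on a polynomial ring $F[t]$ in which every injective element has a left inverse. Multiplication by $1+at$ is close to the identity when $a\neq0$ is small, and it is never surjective. What has to be proved is that *all* operators close to the identity are injective. Over a valued field this follows by reduction modulo the valuation ideal, with the topology given by the filter quasi-valuation of Sarussi (cf. [Sa]). Over $\mathbb C$ it follows from a lower bound for products of polynomials that does not depend on their degrees.

We also consider a second question on $Q$-rings. Gelbaum, Kalisch and Olmsted (cf. [GKO]) proved that every ring topology on a field can be weakened to one with continuous inversion. As far as we know, the corresponding question for division rings is due to Arnautov and has not been answered. We answer it negatively, and determine the countable division rings for which the theorem holds.

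The following notation is used throughout:

- $G_l(R)$ is the set of left invertible elements of $R$.
- $\Gamma$, $O_v$ and $I_v$ are the value group, the valuation ring and the valuation ideal of a nontrivial valuation $v$ on a field $F$.
- $V=F[t]$, viewed as a vector space with basis $1,t,t^2,\dots$.
- $(x_{ij})_{i,j\ge0}$ is the matrix of $X\in\operatorname{End}_F(V)$, so that $Xt^j=\sum_i x_{ij}t^i$.

In section 1 we collect the elementary facts, including two cases in which $(Q_l)$ implies $(Q)$. In section 2 we construct the algebras and determine their left invertible elements. In section 3 we treat valued fields (Theorems 3.3 and 3.4). In section 4 we prove the inequality for polynomials, and in section 5 we deduce the main theorem, on locally convex algebras (Theorem 5.3). In section 6, which depends only on Lemma 1.1, we treat matrix rings and division rings (Theorem 6.3).

## §1 Basic Properties and Quasi-Valued Algebras

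In this section we reduce the three conditions to conditions at $1$, and describe some situations in which there can be no counterexample. The first lemma is standard.

**Lemma 1.1.** *Let $R$ be a topological ring.*

*(i) $R$ is a $Q_l$-ring iff some neighborhood of $1$ consists of left invertible elements. The analogous statements hold for $(Q_r)$ and $(Q)$. In particular, $R$ is a $Q$-ring iff it is both a $Q_l$-ring and a $Q_r$-ring.*

*(ii) If $R$ is a $Q_l$-ring, then every maximal left ideal of $R$ is closed.*

*Proof.* (i) Let $U\subseteq G_l(R)$ be a neighborhood of $1$ and let $yx_0=1$. Then $\{x\mid yx\in U\}$ is a neighborhood of $x_0$ contained in $G_l(R)$. The other two cases are proved in the same way.

(ii) A proper left ideal is disjoint from the open set $G_l(R)$. Hence its closure is again a proper left ideal. Q.E.D.

**Definition 1.2.** Let $(F,v)$ be a valued field, $R$ an $F$-algebra, and $M$ a totally ordered abelian monoid containing $\Gamma$ as an ordered submonoid. As in [Sa], a *quasi-valuation extending* $v$ is a map $w:R\to M\cup\{\infty\}$ such that $w|_F=v$ and
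$$w(xy)\ge w(x)+w(y),\qquad w(x+y)\ge\min\{w(x),w(y)\}.$$
We call $(R,w)$ a *quasi-valued algebra* if, in addition, for every $x\neq0$ there are $\gamma,\delta\in\Gamma$ with $\gamma\le w(x)<\delta$.

In a quasi-valued algebra the sets
$$U_\gamma=\{x\in R\mid w(x)\ge\gamma\},\qquad\gamma\in\Gamma,$$
are additive subgroups with union $R$ and intersection $0$, and $U_\gamma U_\delta\subseteq U_{\gamma+\delta}$. They therefore form a base at $0$ for a ring topology, which we always use. This topology is locally bounded, since $U_0U_\gamma$ and $U_\gamma U_0$ lie in $U_\gamma$. It induces the valuation topology on $F$.

**Proposition 1.3.** *Let $(R,w)$ be a quasi-valued algebra that is a $Q_l$-ring. Then $R$ is a $Q$-ring in each of the following cases:*

*(i) $M$ is cancellative;*

*(ii) the positive multiples of some element of $\Gamma$ are cofinal in $\Gamma$.*

*Proof.* Choose $\gamma>0$ with $1+U_\gamma\subseteq G_l(R)$. In case (ii), enlarge $\gamma$ so that its multiples are cofinal. Let $x\in U_\gamma$ and $(1+z)(1-x)=1$, so that $z=x+zx$. We claim that $z\in U_\gamma$.

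In case (i), suppose $w(z)<\gamma$. Then $w(x)>w(z)$, and $w(zx)\ge w(z)+\gamma>w(z)$ by cancellation. This contradicts $z=x+zx$. (Compare [Sa, Lemma 5.3].) In case (ii) we have
$$z=x+x^2+\dots+x^n+zx^n,$$
and $zx^n\in U_\gamma$ for large $n$.

Thus $1+z$ is left invertible. It is also right invertible, so it is invertible, and so is $1-x$. Now apply Lemma 1.1. Q.E.D.

## §2 Algebras of Eventually Toeplitz Matrices

In this section $F$ is any field and $L$ is a field with
$$F(t)\subseteq L\subseteq F((t^{-1})).$$
We attach to $L$ an algebra of operators on $V$. It contains the algebra generated by the two shifts, studied by Jacobson (cf. [Ja]). Similar extensions of a Laurent series field by operators of finite rank occur in Bergman's examples of regular rings (cf. [Go]).

For $X\in\operatorname{End}_F(V)$, define the *row series*
$$r_i(X)=\sum_{j\ge0}x_{ij}t^{i-j}\in F((t^{-1})),\qquad i\ge0.$$
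Note that $\deg r_i(X)\le i$.

**Definition 2.1.** $A(L)$ is the set of all $X\in\operatorname{End}_F(V)$ whose row series lie in $L$ and are eventually equal. Their eventual value $\sigma(X)$ is the *symbol* of $X$. We say that $n\geq1$ is a *level* of $X$ if $r_i(X)=\sigma(X)$ for all $i\ge n$.

If $n$ is a level of $X$, then all its row series have degree at most $n$. Hence
$$x_{ij}=0\quad\text{for } i-j>n.\tag{1}$$
Conversely, an eventually constant sequence $r_0,r_1,\dots$ in $L$ with $\deg r_i\le i$ determines a matrix satisfying (1) for some $n$. Its columns are finite, so it defines an element of $A(L)$.

**Example 2.2.** Every matrix with finitely many nonzero entries lies in $A(L)$.

For $f=\sum f_kt^k\in L$, let $T_f$ be the matrix $(f_{i-j})$. Its row series $\sum_{k\le i}f_kt^k$ differ from $f$ by polynomials and are eventually equal to $f$. Thus $T_f\in A(L)$ and $\sigma(T_f)=f$. If $f$ is a polynomial, then $T_f$ is multiplication by $f$.

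**Lemma 2.3.** *$A(L)$ is an $F$-algebra, and $\sigma:A(L)\to L$ is a surjective homomorphism whose kernel consists of operators of finite rank. If $n$ is a level of $X$ and of $Y$, then $2n$ is a level of $XY$.*

*Proof.* Clearly $A(L)$ is a vector space containing $1=T_1$, and $\sigma$ is linear and onto. Let $n$ be a level of $X$ and $Y$. Then
$$r_i(XY)=\sum_{k\ge0}x_{ik}t^{i-k}r_k(Y)=r_i(X)\sigma(Y)+\sum_{k<n}x_{ik}t^{i-k}\big(r_k(Y)-\sigma(Y)\big).$$
The right side lies in $L$. For $i\ge2n$ the last sum vanishes by (1), and we get $r_i(XY)=\sigma(X)\sigma(Y)$. Finally, if $\sigma(X)=0$, then $X$ has only finitely many nonzero rows. Q.E.D.

**Proposition 2.4.** *An element of $A(L)$ is left invertible in $A(L)$ iff it is injective on $V$.*

*Proof.* A left invertible operator is injective. Conversely, let $X\in A(L)$ be injective. It has infinite rank, so $\sigma(X)\ne0$. Put
$$Y=T_{1/\sigma(X)},\qquad E=1-YX.$$
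Since $\sigma(E)=0$, the space $W=E(V)$ is finite dimensional.

Choose $m$ such that $X(W)$ lies in the span of $1,\dots,t^m$. Extend the inverse of $X:W\to X(W)$ linearly to this span, and send $t^j$ to $0$ for $j>m$. The resulting operator $S$ has finitely many nonzero entries, so $S\in A(L)$. By construction,
$$E=SXE=S(1-XY)X.$$
Therefore $\big(Y+S(1-XY)\big)X=YX+E=1$. Q.E.D.

## §3 The Valued Case

In this section $(F,v)$ is a valued field. We show that condition (ii) of Proposition 1.3 is the only restriction on the fields over which a quasi-valued counterexample exists. By condition (i), its value monoid cannot be cancellative.

We use the cut monoid and the filter quasi-valuation of [Sa, section 9], in the following form. Let $\mathcal M(\Gamma)$ be the set of nonempty initial subsets of $\Gamma$, ordered by inclusion and added elementwise. It is a totally ordered abelian monoid, and we identify $\gamma\in\Gamma$ with $(-\infty,\gamma]$.

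**Definition 3.1.** A matrix, or a Laurent series, over $F$ is *bounded* if the values of its entries have a lower bound in $\Gamma$. For a bounded $X\neq0$ in $\operatorname{End}_F(V)$, put
$$w(X)=\{\gamma\in\Gamma\mid\gamma\le v(x_{ij})\text{ for all }i,j\}\in\mathcal M(\Gamma),$$
and put $w(0)=\infty$.

Every entry of $XY$ is a finite sum of products $x_{ik}y_{kj}$, so $w(XY)\ge w(X)+w(Y)$. The other requirements of Definition 1.2 are immediate. Thus every $F$-algebra of bounded matrices is a quasi-valued algebra. Here $w$ is the filter quasi-valuation induced by the subring of matrices with entries in $O_v$.

**Lemma 3.2.** *Let $R\subseteq\operatorname{End}_F(V)$ be an $F$-algebra of bounded matrices. Assume that $T_t\in R$ and that every injective element of $R$ is left invertible in $R$. Then $(R,w)$ is a $Q_l$-ring and is not a $Q_r$-ring.*

*Proof.* Let $\gamma>0$, $X\in U_\gamma$ and $0\neq u\in V$. After scaling, the coefficients of $u$ lie in $O_v$ and one of them is $1$. The coefficients of $Xu$ then lie in $I_v$, so $(1+X)u\ne0$. Hence $1+U_\gamma\subseteq G_l(R)$, and $R$ is a $Q_l$-ring by Lemma 1.1.

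On the other hand, every neighborhood of $1$ contains $1+aT_t$ for some $0\ne a\in F$. This operator is multiplication by $1+at$. It is not surjective, so it has no right inverse. Q.E.D.

**Theorem 3.3.** *The following are equivalent for a valued field $(F,v)$:*

*(1) Some quasi-valued algebra over $(F,v)$ is a $Q_l$-ring but not a $Q$-ring.*

*(2) For every $\gamma\in\Gamma$, the set $\{n\gamma\mid n\in\mathbb N\}$ is bounded above in $\Gamma$.*

*Proof.* $(1)\Rightarrow(2)$. This is Proposition 1.3(ii).

$(2)\Rightarrow(1)$. Let $L$ be the ring of bounded series in $F((t^{-1}))$. We show that it is a field. Write $0\neq f\in L$ as $ct^d(1-h)$, where $c\in F^\times$ and $h\in L$ has negative degree. Choose $\gamma\ge0$ such that the coefficients of $h$ have values at least $-\gamma$. Those of $h^n$ then have values at least $-n\gamma$. By (2), the series $\sum_{n\ge0}h^n$ is bounded, so $f^{-1}\in L$.

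Thus $L$ is a field containing $F(t)$. An element of $A(L)$ has only finitely many distinct row series, so it is a bounded matrix. By Proposition 2.4, Lemma 3.2 applies to $A(L)$. Q.E.D.

For example, condition (2) holds if $\Gamma$ is the direct sum of copies of $\mathbb Z$ indexed by $\mathbb N$, ordered by the sign of the last nonzero coordinate. In this case $A(L)$ is metrizable. If the copies are indexed by the first uncountable ordinal instead, then any Hahn series field with value group $\Gamma$ satisfies the hypothesis of the next theorem.

**Theorem 3.4.** *Assume that $F$ is complete and that every countable subset of $\Gamma$ is bounded. Then $R=\operatorname{End}_F(V)$ is a complete, locally bounded $Q_l$-ring that is not a $Q$-ring. All maximal left ideals of $R$ are closed, and $R$ has a dense maximal right ideal.*

*Proof.* Every matrix in $R$ is bounded, and every injective linear map has a left inverse. So $R$ is a $Q_l$-ring and not a $Q$-ring, by Lemma 3.2. Its maximal left ideals are closed, by Lemma 1.1.

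The entries of a Cauchy net $(X_\alpha)$ converge uniformly to the entries of some matrix $X$. Choose $\gamma$ greater than the values of all the nonzero entries of $X$. For some $\alpha$, all entries of $X_\alpha-X$ have values at least $\gamma$. Then $X_\alpha$ has a nonzero entry wherever $X$ does. Hence $X$ has finite columns, and $R$ is complete.

For the last assertion, we use a bijection between the bases of monomials to identify $V$ with
$$\bigoplus_{n\ge1}F[s_1,\dots,s_n].$$
For $0\ne c\in I_v$, let $Y_c$ act on the $n$-th summand as multiplication by
$$1+cs_1+c^2s_2+\dots+c^ns_n.$$
Then $w(Y_c-1)\ge v(c)$. So the closure of the right ideal $J=\sum_cY_cR$ contains $1$, and $J$ is dense.

Given nonzero $c_1,\dots,c_n\in I_v$, write
$$\prod_{k=1}^n(1-z/c_k)=1+a_1z+\dots+a_nz^n.$$
Let $\varphi:V\to F$ be the projection onto the $n$-th summand followed by evaluation at $(a_1,\dots,a_n)$. Then $\varphi\ne0$, while $\varphi Y_{c_k}=0$ for every $k$. Therefore $1\notin\sum_kY_{c_k}R$. Thus $J$ is proper, and any maximal right ideal containing $J$ is dense. Q.E.D.

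## §4 A Lower Bound for Products of Polynomials

In this section and the next, $F=\mathbb C$. We need a substitute for reduction modulo $I_v$. For $u=\sum u_jt^j\in V$, define the norm
$$N(u)=\max_j|u_j|e^{j^2}.$$
Multiplication by $t$ is unbounded for $N$. Nevertheless, the polynomials with constant term $1$ act with a common lower bound. The proof combines Jensen's formula with the classical estimate of a product of genus zero in terms of its zeros (cf. [Le, Chapter I]).

**Proposition 4.1.** *If $p,u\in\mathbb C[t]$ and $p(0)=1$, then $N(u)\le7N(pu)$.*

*Proof.* We may assume that $u\ne0$. For a nonzero polynomial $h=c\prod_k(t-a_k)$ and $\rho\in\mathbb R$, put
$$m(h,\rho)=\log|c|+\sum_k\max\{\rho,\log|a_k|\}.$$
By Jensen's formula, this is the mean of $\log|h|$ on the circle $|t|=e^\rho$. We have $m(p,\rho)\ge\log|p(0)|=0$, and therefore
$$m(u,\rho)\le m(p,\rho)+m(u,\rho)=m(pu,\rho).$$
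For $|t|=e^\rho$,
$$|p(t)u(t)|\le N(pu)\,e^{\rho^2/4}\sum_{j\geq0}e^{-(j-\rho/2)^2}\le3N(pu)\,e^{\rho^2/4},$$
since the sum is at most $1+\sqrt\pi$. Writing $C=\log(3N(pu))$, we obtain
$$m(u,\rho)\le C+\rho^2/4\qquad\text{for all }\rho\in\mathbb R.\tag{2}$$

Let $\kappa(x)=e^x/(1+e^x)^2$. This is the logistic density, with total mass $1$, mean $0$ and second moment $\pi^2/3$. For $a\in\mathbb C$,
$$\int_{-\infty}^{\infty}\max\{\rho+x,\log|a|\}\,\kappa(x)\,dx=\log(e^\rho+|a|).\tag{3}$$
This is clear for $a=0$. For $a\ne0$, both sides have derivative $e^\rho/(e^\rho+|a|)$ with respect to $\rho$, and both tend to $\log|a|$ as $\rho\to-\infty$.

Now write $u=c\prod_k(t-a_k)$ and let $|t|=e^\rho$. By (3) and (2),
$$\log|u(t)|\le\log|c|+\sum_k\log(e^\rho+|a_k|)=\int_{-\infty}^\infty m(u,\rho+x)\kappa(x)\,dx\le C+\frac{\rho^2}4+\frac{\pi^2}{12}.$$
Cauchy's estimate on the circle with $\rho=2j$ gives
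$$|u_j|e^{j^2}\le3e^{\pi^2/12}N(pu).$$
Since $3e^{\pi^2/12}<7$, the result follows. Q.E.D.

## §5 The Locally Convex Case

In this section we prove the main theorem. Let $L\subseteq\mathbb C((t^{-1}))$ consist of the series that converge for all sufficiently large $|t|$. This is the field of germs of meromorphic functions at $\infty$. Put $A=A(L)$. The use of Laurent expansions to make a field into a locally convex algebra goes back to Williamson (cf. [Wi]; see also [Wa]).

For $n\ge1$, let $A_n$ be the set of all $X\in A$ that have $n$ as a level and for which
$$\|X\|_n=\sup_i\sum_j|x_{ij}|\,n^{i-j}<\infty.$$
The map $X\mapsto(r_0(X),\dots,r_n(X))$ identifies $A_n$ with a product of $n+1$ weighted $\ell^1$-spaces. The $i$-th factor consists of the series $\sum_{k\le i}f_kt^k$ with $\sum|f_k|n^k<\infty$. Thus $A_n$ is a Banach space, and $A=\bigcup_nA_n$.

The ratios of weights $((n+1)/n)^k$, for $k\le n$, are bounded and tend to $0$ as $k\to-\infty$. Hence $A_n\subseteq A_{n+1}$, and the inclusion is a compact operator. We give $A$ the locally convex inductive limit topology.

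**Lemma 5.1.** *$A$ is a complete Hausdorff locally convex algebra with jointly continuous multiplication.*

*Proof.* The locally convex inductive limit of a sequence of Banach spaces with compact injective linking maps is Hausdorff and complete (see [Ko]). It remains to consider multiplication.

The weighted row sum defining $\|\cdot\|_n$ is submultiplicative. Let $B_n$ be the unit ball of $A_n$. By Lemma 2.3, the set $B_nB_m$ is bounded in $A_{2\max\{n,m\}}$. Hence, for an absolutely convex neighborhood $W$ of $0$ in $A$, there are $c_{nm}>0$ with $c_{nm}B_nB_m\subseteq W$.

Let $\delta_n$ be the minimum of $1$ and the numbers $c_{ij}$ with $i,j\le n$. Then $\delta_n\delta_m\le c_{nm}$. The absolutely convex hull $U$ of $\bigcup_n\delta_nB_n$ is a neighborhood of $0$, and $UU\subseteq W$. So multiplication is continuous at $(0,0)$. Being bilinear, it is continuous everywhere. Q.E.D.

For $X\in A$ with $\sigma(X)=\sum f_kt^k$, write
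$$g_X=\sum_{k\ge1}f_kt^k\in t\,\mathbb C[t],\qquad X'=X-T_{g_X}.$$
Let $q(X)$ be the operator norm of $X'$ on $(V,N)$.

**Lemma 5.2.** *$q$ is a finite continuous seminorm on $A$.*

*Proof.* The map $X\mapsto X'$ is linear. It is therefore enough to find constants $C_n$ with $q(X)\le C_n\|X\|_n$ for $X\in A_n$. By the definition of $N$,
$$q(X)\le\sup_i\sum_j|x'_{ij}|\,e^{i^2-j^2}.$$
For $j\ge i$ we have $x'_{ij}=x_{ij}$ and $j^2-i^2\ge(j-i)^2$. Thus
$$\sum_{j\ge i}|x'_{ij}|\,e^{i^2-j^2}\le\|X\|_n\,\sup_{k\ge0}n^ke^{-k^2}.$$
For $j<i$ we have $x'_{ij}=x_{ij}-f_{i-j}$, which is $0$ if $i\ge n$. If $i<n$, then $\sum_{j<i}|x_{ij}|\le\|X\|_n$. Also $\sum_{k\ge1}|f_k|\le\|X\|_n$, because $\sigma(X)=r_n(X)$. So the terms with $j<i$ contribute at most $2e^{n^2}\|X\|_n$. We may take
$$C_n=2e^{n^2}+\sup_{k\ge0}n^ke^{-k^2}.$$
Q.E.D.

**Theorem 5.3.** *$A$ is a complete locally convex algebra over $\mathbb C$, with jointly continuous multiplication, whose left invertible elements form an open set. The set of its right invertible elements has empty interior. In particular, $A$ is a $Q_l$-ring and is not a $Q$-ring.*

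*Proof.* Suppose that $q(X)<1/7$ and $(1+X)u=0$ for some $u\in V$. Then $(1+g_X)u=-X'u$. The polynomial $1+g_X$ has constant term $1$, so Proposition 4.1 gives
$$N(u)\le7N\big((1+g_X)u\big)=7N(X'u)\le7q(X)N(u).$$
Hence $u=0$. By Proposition 2.4, $1+X$ is left invertible in $A$. By Lemmas 5.1, 5.2 and 1.1, $A$ is a $Q_l$-ring.

Now let $X\in A$ be arbitrary. For $\varepsilon\ne0$, the image of $(1+\varepsilon T_t)X$ lies in $(1+\varepsilon t)V\ne V$. These elements are therefore not right invertible, and they tend to $X$ as $\varepsilon\to0$. Q.E.D.

**Corollary 5.4.** *There is a metrizable locally convex algebra over $\mathbb C$ that is a $Q_l$-ring and is not a $Q$-ring.*

*Proof.* The matrix entries are continuous on each $A_n$, and hence on $A$. By Lemmas 5.1 and 5.2, we can choose continuous seminorms $q\le p_1\le p_2\le\cdots$ such that
$$p_k(X)\ge\max_{i,j\le k}|x_{ij}|,\qquad p_k(XY)\le p_{k+1}(X)\,p_{k+1}(Y).$$
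They define a metrizable locally convex algebra topology on $A$ for which $q$ is continuous. The proof of Theorem 5.3 applies to this topology. Q.E.D.

**Remark 5.5.** Żelazko's theorem [Ze2] states that a real or complex complete metrizable algebra whose maximal left ideals are all closed is a $Q$-ring. By Lemma 1.1(ii), $(Q_l)$ thus implies $(Q)$ for complete metrizable algebras. Theorem 5.3 and Corollary 5.4 show that neither completeness nor metrizability can be omitted from this implication, even for locally convex algebras.

## §6 Matrix Rings and Division Rings

A division ring is a $Q$-ring in any ring topology. In this section we show that its $2\times2$ matrix ring need not be, and we deduce that the theorem of [GKO] does not extend to division rings.

Let $D$ be a division ring with center $Z$. For a set $\mathbf x$ of indeterminates, let $D_Z\langle\mathbf x\rangle$ be the ring of generalized polynomials, i.e., the coproduct over $Z$ of $D$ and the free algebra $Z\langle\mathbf x\rangle$. If $\mathcal B$ is a $Z$-basis of $D$ containing $1$, then the monomials
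$$b_0x_1b_1\cdots x_db_d\qquad(b_i\in\mathcal B,\ x_i\in\mathbf x)$$
form a $Z$-basis of $D_Z\langle\mathbf x\rangle$. This ring is the tensor ring of a bimodule over the division ring $D$, and so it has no zero divisors.

We use Amitsur's theorem (cf. [Am]): *if $[D:Z]=\infty$, then every nonzero element of $D_Z\langle\mathbf x\rangle$ takes a nonzero value on $D$.*

Below, $\mathbf x=(x_{ij})_{1\le i,j\le2}$, and $\delta_{ij}$ is the Kronecker symbol.

**Lemma 6.1.** *Assume $[D:Z]=\infty$, and let $f_1,\dots,f_m$ be nonzero elements of $D_Z\langle\mathbf x\rangle$. Then there is $C\in M_2(D)$ such that $1-C$ is singular and no $f_k$ vanishes at the entries of $C$.*

*Proof.* The product $f=f_1\cdots f_m$ is nonzero. Take new indeterminates $y_1,y_2,z_1,z_2$. The substitution $x_{ij}\mapsto y_iz_j$ sends distinct basis monomials to distinct basis monomials, and it doubles degrees. By considering the terms of highest degree, we see that $f(\delta_{ij}-y_iz_j)$ is a nonzero generalized polynomial.

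By Amitsur's theorem, it has a nonzero value at some $y_i=\alpha_i$, $z_j=\beta_j$ in $D$. Take $C=(\delta_{ij}-\alpha_i\beta_j)$. Then $1-C$ is the product of a column and a row, so it is singular. Q.E.D.

The next proof uses the inductive method of topologization that Arnautov applied to countable rings (cf. [Ar]).

**Proposition 6.2.** *Let $D$ be countable with $[D:Z]=\infty$. Then $D$ has a metrizable ring topology for which the identity of $M_2(D)$ is a limit of singular matrices.*

*Proof.* Write $D=\{d_1,d_2,\dots\}$. For a subset $S$ of a ring containing $D$, put
$$\Phi_k(S)=(S-S)\cup SS\cup\bigcup_{i\le k}(d_iS\cup Sd_i),$$
where $SS$ is the set of products of two elements of $S$. Given finite sets $S_1,\dots,S_n$, each containing $0$, define finite sets $U_k^n$ by
$$U^n_{n+1}=\{0\},\qquad U^n_k=S_k\cup\Phi_k(U^n_{k+1})\quad(k=n,\dots,1).$$
We choose matrices $C_n\in M_2(D)$ inductively, and let $S_n$ consist of $0$ and the entries of $C_n$. We require that $1-C_n$ be singular and that $1\notin U_1^n$. For $n=0$ we have $U^0_1=\{0\}$.

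Suppose that $C_1,\dots,C_{n-1}$ have been chosen. Carry out the construction of $U^n_1$ inside $D_Z\langle\mathbf x\rangle$, with $\{0,x_{11},x_{12},x_{21},x_{22}\}$ in place of $S_n$. This produces a finite set $P$ of generalized polynomials. The construction commutes with evaluation, so the values of the elements of $P$ at $\mathbf x=0$ form the set $U^{n-1}_1$. In particular, $1\notin P$. Apply Lemma 6.1 to the nonzero elements $1-f$, $f\in P$. The resulting matrix $C_n$ has the required properties.

For fixed $k$, the sets $U^n_k$ increase with $n$. Their unions $U_k=\bigcup_{n\ge k}U^n_k$ satisfy
$$0\in U_{k+1}\subseteq\Phi_k(U_{k+1})\subseteq U_k.$$
So the $U_k$ form a base at $0$ for a topology in which the ring operations are continuous. The closure of $0$ is the ideal $\bigcap_kU_k$. It does not contain $1$, and hence it is $0$. Thus the topology is Hausdorff, and it is metrizable because it has a countable base at $0$.

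Finally, $S_n\subseteq U_n$ for every $n$. Hence the singular matrices $1-C_n$ tend to $1$. Q.E.D.

**Theorem 6.3.** *The following are equivalent for a countable division ring $D$ with center $Z$:*

*(1) $[D:Z]<\infty$.*

*(2) Every ring topology on $D$ can be weakened to a (Hausdorff) ring topology with continuous inversion.*

*(3) For every ring topology on $D$, the ring $M_2(D)$ with the product topology is a $Q$-ring.*

*Proof.* $(1)\Rightarrow(2)$. Let $\tau$ be a ring topology on $D$. Every $Z$-linear map $D\to D$ has the form $x\mapsto\sum a_ixb_i$, so it is continuous. In particular, the coordinates with respect to a $Z$-basis are continuous, and $\tau$ is the product topology obtained from $\tau|_Z$.

By [GKO], $\tau|_Z$ can be weakened to a Hausdorff field topology. The corresponding product topology on $D$ is a ring topology weaker than $\tau$. By Cramer's rule, the coordinates of $x^{-1}$ are polynomials in those of $x$, divided by the determinant of left multiplication by $x$. Hence inversion is continuous.

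$(2)\Rightarrow(3)$. Given a ring topology $\tau$, choose a weaker one $\tau'$ with continuous inversion. The set
$$\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\ \middle|\ a\ne0,\ d-ca^{-1}b\ne0\right\}$$
is open for $\tau'$, and hence for $\tau$. It contains the identity and consists of invertible matrices. Now apply Lemma 1.1.

$(3)\Rightarrow(1)$. This follows from Proposition 6.2. Q.E.D.

**Example 6.4.** The division ring of fractions of the first Weyl algebra over $\mathbb Q$ is countable and infinite dimensional over its center. By Proposition 6.2 and the proof of $(2)\Rightarrow(3)$, it has a metrizable ring topology such that inversion is discontinuous in every weaker ring topology. With this topology it is a $Q$-ring whose $2\times2$ matrix ring is neither a $Q_l$-ring nor a $Q_r$-ring.
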